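\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{The second moment method with an exponential error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05D40, 60C05}

\begin{document}

\begin{abstract}
We show that, for an arbitrary hypergraph, the second moment method bounds the threshold even when the normalized second moment is exponentially large. This removes the logarithm from the fractional Kahn--Kalai theorem under a hypothesis whose exponent is optimal up to a $\log\log$ factor. One consequence is that the first moment gives the sharp threshold in $G_{n,p}$ for every $n$-vertex $d$-regular graph with $\log\log n\ll d\le\sqrt n$.
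\end{abstract}

\maketitle

\section{Introduction}

Two general tools are available for proving that a random set contains an edge of a given hypergraph. The second moment method loses nothing, but for large structures the variance is usually too big for it to apply. The theorems of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and of Park and Pham~\cite{PP}, which grew out of a conjecture of Kahn and Kalai~\cite{KK}, always apply, but lose a logarithm. This paper is about the ground between them: \emph{how large can the second moment be before the logarithm has to be paid?}

Let $\g$ be a hypergraph on a finite set $X$ with edges of size at most $\ell$, and let $S$ be a random edge of $\g$, with any distribution. Write $X_p$ for the $p$-random subset of $X$ (with $X_p=X$ if $p\ge1$), and for $0<q<1$ set
\[
\nu(I)=\pr(I\sub S),\qquad Z_q(T)=\E\, q^{-|S\cap T|}\qquad(I,T\sub X).
\]
The second moment method says that if $Z_q(T)\le2$ for every edge $T$, then $X_q$ contains an edge with probability at least $1/2$. The theorem of~\cite{FKNP} reaches this conclusion at density $O(q\log\ell)$ when $S$ is \emph{$q$-spread}, meaning that $\nu(I)\le q^{|I|}$ for all $I$. Up to a factor $2$ in $q$, being $q$-spread is the same as having $Z_q(T)\le2^{|T|}$ for all $T$.

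Much is known in special cases. Kahn, Narayanan and Park~\cite{KNP} removed the logarithm for the square of a Hamilton cycle, using the fact that most small sets $I$ have $\nu(I)$ far below $q^{|I|}$, and they conjectured that the sharp threshold is $\sqrt{e/n}$. Zhukovskii~\cite{Zh} proved their conjecture and found the sharp thresholds of many other regular graphs of fixed degree, going beyond the second moment theorem of Riordan~\cite{Rio}. For clique factors, Johansson, Kahn and Vu~\cite{JKV} had shown that a fractional power of the logarithm is what is needed. The argument of~\cite{KNP} was extended by Espuny D\'iaz and Person~\cite{EP} and put in general form by Spiro~\cite{Spiro}. Under a bound $Z_q(T)\le e^{\eps|T|}$, Spiro's theorem replaces $\log\ell$ by $\log\ell/\log(1/\eps)$, which is bounded only if $\eps$ is polynomially small in $\ell$. Our main result is that $\eps$ need only be slightly smaller than $1/\log\ell$.

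\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. If $\ell\ge16$ and
\[
Z_q(T)\le2\exp\left(\frac{|T|}{\log\ell\,\log\log\ell}\right)
\]
for every $T$ contained in an edge of $\g$, then $X_{Kq}$ contains an edge of $\g$ with probability at least $1/2$.
\end{theorem}

Nothing is assumed about the symmetry or structure of $\g$. The denominator cannot be replaced by anything that is $o(\log\ell)$. Indeed, let $S$ be a uniform transversal of $\ell$ disjoint sets of a large size $m$. Then $Z_q(T)\le e^{|T|/(qm)}$, while the threshold is about $(\log\ell)/m$.

As a first illustration, Theorem~\ref{main} bounds the threshold for a triangle factor by $O(n^{-2/3}(\log n\log\log n)^{1/3})$ in one line (see Section~\ref{s:pre}). This is slightly weaker than the result of~\cite{JKV}, but has the correct power of $\log n$, which the general theorems above do not give.

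We obtain a bound with a fractional power of the logarithm for all graphs. For a nonempty graph $H$ on $n$ vertices, let $S$ be a uniformly random copy of $H$ in $K_n$, and let
\[
q(H)=\max_{I\ne\emptyset}\nu(I)^{1/|I|}
\]
be the least $q$ for which $S$ is $q$-spread. This is the natural first moment lower bound for the threshold of $H$. The general upper bounds in terms of first moments, from~\cite{FKNP} and from the recent proof of the second Kahn--Kalai conjecture~\cite{OAI}, carry a full logarithm.

\begin{theorem}\label{graphs}
Let $H$ be a graph on $n$ vertices with maximum degree $\Delta$, and write $q(H)=n^{-\alpha}$. If $p\ge q(H)(\Delta\log n)^{65\alpha}$, then
\[
\pr(G_{n,p}\text{ contains a copy of }H)\to1\quad\text{as }n\to\infty.
\]
\end{theorem}

For regular graphs we can often identify the sharp threshold.

\begin{theorem}\label{regular}
Let $H$ be a $d$-regular graph on $n$ vertices, where $3\le d\le\sqrt n$. Suppose that either
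\begin{itemize}
\item[(a)] $d/\log\log n\to\infty$, or
\item[(b)] at least $d+1$ edges leave each vertex set $U$ with $2\le|U|\le n/2$.
\end{itemize}
Then, for fixed $\delta>0$, the probability that $G_{n,p}$ contains a copy of $H$ tends to $1$ if $p\ge(1+\delta)q(H)$ and to $0$ if $p\le(1-\delta)q(H)$.
\end{theorem}

Part (a) makes no assumption on $H$ other than its degree. Part (b) does without the conditions on automorphisms, stronger expansion or cyclic structure used in~\cite{Zh}. The square of a Hamilton cycle satisfies (b) and has $q(H)\sim\sqrt{e/n}$ (see~\cite{KNP}), so we also get a short proof of Zhukovskii's theorem for that graph.

We use the fragmentation method of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and of~\cite{FKNP,KNP}, with minimum fragments as in~\cite{PP}. In those arguments each round shrinks the fragments by spending a fresh sample of density about $q$. The new point is that a round can reuse the old sample, and then it need only multiply the density by $1+O(\eps)$. If a fragment hardly shrinks in such a round, then most of its elements can be made to stay pivotal for a long time while the new elements are deleted. Few elements can stay pivotal for so long, since otherwise many pivotal elements would be deleted. So the fragment lies in a small set, and we apply the hypothesis to that set. (Random deletion is also the basis of~\cite{JKV}, where it is used to track the number of factors. A different statement without a logarithm, that a randomly \emph{thinned} spread set is dominated by a product measure, was proved by Fang and Wang~\cite{FW} using a method of Li~\cite{Li}.)

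All three theorems follow from the next statement.

\begin{theorem}\label{quant}
Let $0<\eps\le1$, $b\ge0$ and $0<\gamma\le10$. Suppose that
\begin{equation}\label{hyp}
Z_q(T)\le e^{b+\eps|T|}\quad\text{for every $T$ contained in an edge of $\g$.}
\end{equation}
Then, for $p\ge e^{2\gamma}q$,
\[
\pr(X_p\text{ contains no edge of }\g)\le\frac b\gamma+2\ell\exp\left(-\frac{\gamma^2}{60\,\eps\log(6/\eps)}\right).
\]
\end{theorem}

In particular, if $\ell\to\infty$, $b=o(1)$ and $\eps=o(1/(\log\ell\log\log\ell))$, then density $(1+o(1))q$ suffices with high probability.

We have not been able to remove the factor $\log\log\ell$ from Theorem~\ref{main}, but we expect that it is unnecessary. The resulting statement would contain both the theorem of~\cite{FKNP} and the upper bound of~\cite{JKV} for clique factors.

\begin{conjecture}
Theorem~\ref{main} holds with $\log\ell$ in place of $\log\ell\log\log\ell$.
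\end{conjecture}

Section~\ref{s:pre} contains an estimate for pivotal elements and the calculations needed for graphs. In Section~\ref{s:proof} we prove Theorem~\ref{quant}, which uses only the first of these, and deduce the other theorems.

\section{Preliminaries}\label{s:pre}

Logarithms are natural. With $\rho(q)=(1-q)/q$, the binomial theorem gives
\begin{equation}\label{expand}
Z_q(T)=\sum_{I\sub T}\nu(I)\rho(q)^{|I|}.
\end{equation}

Let $\psi\colon2^X\to\{0,1,2,\ldots\}\cup\{\infty\}$ be nonincreasing. Call $x\in W$ \emph{pivotal} in $W$ if $\psi(W\sm\{x\})>\psi(W)$, and let $N(W)$ be the number of such $x$. We take $z^\infty=0$ for $0<z<1$.

The first proposition says that many elements cannot be pivotal for long unless $\psi$ becomes large. The other two verify~\eqref{hyp} when $S$ is a uniform copy of a graph $H$; by symmetry it is enough to consider $T\sub H$.

\begin{proposition}\label{pivotal}
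Starting from a fixed $W_0\sub X$, delete each element at an independent exponential time of rate $\eta$, and let $W_t$ be the set remaining at time $t$. Then
\[
\E\left[2^{-\psi(W_1)}\exp\left(\frac\eta2\int_0^1N(W_t)\,dt\right)\right]\le1.
\]
\end{proposition}

\begin{proposition}\label{general}
Let $H$, $\Delta$ and $\alpha$ be as in Theorem~\ref{graphs}, and set $R=\Delta\log n$ and $r=q(H)R^{64\alpha}$. If $n$ is large and $R^{65}<n$, then $1/(2\Delta)\le\alpha\le2$, and
\[
Z_r(T)\le\exp(|T|/R^4)\quad\text{for all }T\sub H.
\]
\end{proposition}

\begin{proposition}\label{boundary}
Fix $0<\gamma<1$. Let $H$ be $d$-regular with $3\le d\le(\log\log n)^2$, suppose that $H$ satisfies condition {\rm(b)} of Theorem~\ref{regular}, and set $r=e^{2\gamma}q(H)$. If $n$ is large, then
\[
Z_r(T)\le\exp(|T|/\log^3n)\quad\text{for all }T\sub H.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pivotal}]
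Let $f=2^{-\psi}$. Deleting an element never increases $f$, and deleting a pivotal element at least halves it. So the generator $\mathcal L$ of the finite Markov chain $(W_t)$ satisfies
\[
\mathcal Lf(W)=\eta\sum_{x\in W}\big(f(W\sm\{x\})-f(W)\big)\le-\frac\eta2N(W)f(W).
\]
Hence $\E\big[f(W_t)\exp(\frac\eta2\int_0^tN(W_s)\,ds)\big]$ has nonpositive derivative in $t$. At $t=0$ it is at most $1$.
\end{proof}

For the other two proofs we identify graphs with their edge sets and write $v(I)$ for the number of vertices covered by $I$. If $\operatorname{emb}(I)$ is the number of embeddings of $I$ in $H$, then $\nu(I)=\operatorname{emb}(I)/(n)_{v(I)}$, where $(n)_v=n(n-1)\cdots(n-v+1)\ge(n/e)^v$. For a connected $J$ with $v\ge2$ vertices, put $u(J)=\operatorname{emb}(J)(e/n)^v$. Since $\operatorname{emb}(J)\le n\Delta^{v-1}$, we have
\begin{equation}\label{ubounds}
\nu(I)\le\prod_Ju(J),\qquad u(J)\le e^v\nu(J),\qquad u(J)\le(e^2\Delta/n)^{v-1}.
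\end{equation}
Here and below, $\prod_J$ runs over the components of $I$.

Suppose that $\nu(I)\rho(r)^{|I|}\le\prod_Jf(J)$ for all $I\sub T$, where $f\ge0$. By~\eqref{expand}, $\log Z_r(T)$ is at most the sum of $f(J)$ over all connected $J\sub T$. As $v(T)\le2|T|$, it follows that $Z_r(T)\le e^{\eps|T|}$, provided that for every vertex $x$,
\begin{equation}\label{local}
\sum\{f(J):J\sub T\text{ is connected and covers }x\}\le\eps/2.
\end{equation}
For example, if $H$ is a triangle factor and $f(J)=u(J)r^{-|J|}$, then this sum is $O((nr)^{-1}+(nr)^{-2}+n^{-2}r^{-3})$. This gives the bound mentioned after Theorem~\ref{main}.

\begin{proof}[Proof of Proposition~\ref{general}]
Write $q=q(H)$. A single edge has $\nu\ge n^{-2}$, so $\alpha\le2$. By~\eqref{ubounds}, $\nu(I)\le n^{-v(I)/4}\le n^{-|I|/(2\Delta)}$, so $\alpha\ge1/(2\Delta)$. In particular $r=(R^{64}/n)^\alpha<1$.

If $\alpha\ge1/8$, then~\eqref{expand} gives $Z_r(T)\le(1+q/r)^{|T|}\le\exp(|T|/R^8)$. So assume $\alpha<1/8$, write $\rho=\rho(r)$, and take $f(J)=u(J)\rho^{|J|}$. For a set $U$ of $v\ge2$ vertices with $T[U]$ connected, let $\sigma(U)$ be the sum of $f(J)$ over the connected $J\sub T$ with vertex set $U$. By the standard bound on the number of rooted subtrees (see, e.g., \cite[Section~2]{KNP}), a vertex lies in at most $(e\Delta)^{v-1}\le R^{v-1}$ such sets of size $v$. So~\eqref{local}, with $\eps=R^{-4}$, will follow from
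\begin{equation}\label{sigma}
\sigma(U)\le R^{-6(v-1)}.
\end{equation}

Let $m=|T[U]|$. If $m\le(v-1)/(2\alpha)$, then $(1+\rho)^m=r^{-m}\le n^{(v-1)/2}$. The last bound in~\eqref{ubounds} then gives $\sigma(U)\le(e^2\Delta/\sqrt n)^{v-1}$, which implies~\eqref{sigma}.

Now suppose $m>(v-1)/(2\alpha)$. Then $m-v\ge v/(8\alpha)$. Also $v>1/\alpha$, because $m\le\binom v2$, and so $n\le q^{-v}$. Since $T[U]\sub H$, we have $1/(n)_v\le\nu(T[U])\le q^m$. Therefore every $J$ in the sum satisfies
\[
\nu(J)\le n\Delta^{v-1}q^m\le\Delta^vq^{m-v}.
\]
Each $J$ with $|J|\le m-v$ lies in one of the $\binom mv$ subsets of $T[U]$ of size $m-v$. So the total of $\nu(J)\rho^{|J|}$ over these $J$ is at most
\[
\binom mv\Delta^vq^{m-v}(1+\rho)^{m-v}=\binom mv\Delta^v(q/r)^{m-v}.
\]
Each larger $J$ has $\nu(J)\rho^{|J|}\le(q/r)^{|J|}\le(q/r)^{m-v}$. Using $\sum_{i\le v}\binom mi\le(em/v)^v\le(e\Delta)^v$ and $(q/r)^{m-v}\le R^{-8v}$, we get
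\[
\sigma(U)\le e^v(e\Delta)^v\Delta^vR^{-8v}\le R^{-6v},
\]
and~\eqref{sigma} again holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{boundary}]
Write $q=q(H)$. Proposition~\ref{general} gives $q\le n^{-1/(2d)}$, so $r<1$. For any $d$-regular $H$ we have $\nu(H)\ge1/n!$, and hence
\begin{equation}\label{qlower}
q\ge n^{-2/d}.
\end{equation}
For a connected $J\sub H$, let $s(J)=d\,v(J)-2|J|$. This is at least the number of edges of $H$ leaving the vertex set of $J$. By~\eqref{ubounds} and~\eqref{qlower}, every $I\sub H$ satisfies
\begin{equation}\label{deficit}
\nu(I)q^{-|I|}\le\prod_J(e^2d)^{v(J)-1}n^{1-s(J)/d}.
\end{equation}
The left side is at most $1$, so the inequality remains true when the right side is raised to the power $\theta=\gamma/\log(e^2d)<1$. As $|J|\ge v(J)-1$, we may therefore take
\[
f(J)=e^{-\gamma(v(J)-1)}n^{\theta(1-s(J)/d)}.
\]

Set $y=n^{-\theta/(d(d+1))}$. We have $n^{\theta(1-s/d)}\le ny^s$ for all $s\ge0$. We also have $n^{\theta(1-s/d)}\le y^s$ for $s\ge d+1$, and by (b) this covers every $J$ with $v(J)\le n/2$.

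At most $\binom{dv}s$ connected graphs $J\sub H$ cover a given vertex $x$ and have $v(J)=v$ and $s(J)=s$. To see this, explore $J$ by breadth-first search from $x$, recording at each vertex which of its $d$ edges lie in $J$. The record determines $J$, and is a binary string of length $dv$ with $s$ zeros. So the sum in~\eqref{local} is at most
\[
\sum_{2\le v\le n/2}e^{-\gamma(v-1)}\big((1+y)^{dv}-1\big)+n\sum_{v>n/2}e^{-\gamma(v-1)}(1+y)^{dv}.
\]
Since $dy=\exp(-(\log n)^{1-o(1)})$, the first sum is $O_\gamma(dy)$ and the second term is exponentially small in $n$. Both are $o(\log^{-3}n)$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

We return to an arbitrary $\g$ and assume~\eqref{hyp}, with $b$, $\eps$ and $\gamma$ as in Theorem~\ref{quant}. For $W\sub X$, let
\[
h(S,W)=\min\{|M\sm W|:M\in\g,\ M\sub W\cup S\}
\]
be the size of a minimum fragment. With $X_p$ independent of $S$, set
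\[
D(p)=\E\,h(S,X_p).
\]
Then $D$ is nonincreasing and at most $\ell$, and the probability that $X_p$ contains no edge of $\g$ is at most $D(p)$. The following lemma describes one round.

\begin{lemma}\label{round}
Let $\lambda=6\log(6/\eps)$. If $p\ge e^\gamma q$ and $p^+=e^{5\eps}p$, then
\[
\gamma D(p^+)\le b+\lambda\big(D(p)-D(p^+)\big).
\]
\end{lemma}

\begin{proof}
We may assume $p^+<1$, as otherwise $D(p^+)=0$.

\medskip\noindent\textbf{The configuration.}
Generate a random configuration $\omega$, independent of $S$, by treating the elements of $X$ independently as follows. With probability $e^{4\eps}p$, an element receives an exponential lifetime of rate $4\eps$. With probability $(e^{5\eps}-e^{4\eps})p$, which is at least $\eps p$, it is placed in the \emph{reserve} $V$. Otherwise it is absent.

For $0\le t\le1$, let $W_t$ be the set of elements with lifetime greater than $t$. We call the elements of $W_1$ \emph{permanent}, and do not distinguish between lifetimes greater than $1$. Note that $W_1$ is distributed as $X_p$, and $W_0\cup V$ as $X_{p^+}$.

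For $W\sub X$, define
\[
\psi(W)=\min\{|M\cap V|:M\in\g,\ M\sub W\cup V\},
\]
with $\min\emptyset=\infty$, and write $\psi_t(\omega)=\psi(W_t)$. This is nondecreasing in $t$. Let $P(\omega)$ be the set of permanent elements that are pivotal in $W_t$ (for $\psi$) for a set of $t\in[0,1]$ of measure at least $1/2$. Then $|P|\le2\int_0^1N(W_t)\,dt$. So Proposition~\ref{pivotal}, applied with $\eta=4\eps$ conditionally on $W_0$ and $V$, gives
\begin{equation}\label{Ptail}
\E\big[2^{-\psi_1}e^{\eps|P|}\big]\le1.
\end{equation}

If $\psi_1<\infty$, let $M(\omega)$ be the first edge, in a fixed ordering of $\g$, that attains the minimum defining $\psi_1$, and put
\[
C(\omega)=M(\omega)\cap(P\cup V).
\]
If $\psi_1=\infty$, put $C(\omega)=\emptyset$. The set $C$ lies in an edge, and it satisfies $|C\cap V|\le\psi_1$ and $|C|\le|P|+\psi_1$. Let $z=\eps/6$. Since $e^\eps/6<1/2$, it follows from~\eqref{hyp} and~\eqref{Ptail} that
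\begin{equation}\label{Cbound}
\E\big[z^{\psi_1}\eps^{-|C\cap V|}Z_q(C)\big]\le e^b\,\E\big[(e^\eps/6)^{\psi_1}e^{\eps|P|}\big]\le e^b.
\end{equation}

\medskip\noindent\textbf{Planting a fragment.}
For disjoint $I,A\sub X$, let $\omega^{I,A}$ be obtained from $\omega$ by making the elements of $I$ permanent and placing the elements of $A$ in the reserve, whatever their previous states. The next claim, which is deterministic, says that a fragment can be planted so that it lands inside $C$.

\begin{claim}\label{plant}
Given $S$ and $\omega$, let $h=h(S,W_1)$ and $h^+=h(S,W_0\cup V)$. There are a set $F\sub S\sm W_1$ and a partition $F=I\cup A$ such that $\omega'=\omega^{I,A}$ satisfies
\[
|F|\ge h^+,\qquad\psi_1(\omega')\le6(h-h^+),\qquad F\sub C(\omega').
\]
\end{claim}

We finish the proof of the lemma before proving the claim. For each $(S,\omega)$, choose the first pair $(I,A)$, in a fixed ordering, with the properties in the claim. We show that
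\begin{equation}\label{moment}
\E\big[e^{\gamma|F|}z^{\psi_1(\omega')}\big]\le e^b.
\end{equation}
Summing over all possible pairs, and using the independence of $S$ and $\omega$, we bound the left side by
\begin{equation}\label{union}
\sum_{I,A}\nu(F)e^{\gamma|F|}\,\E\Big[\mathbf 1_{\{F\cap W_1=\emptyset\}}\mathbf 1_{\{F\sub C(\omega^{I,A})\}}z^{\psi_1(\omega^{I,A})}\Big],
\end{equation}
where $I$ and $A$ now range over disjoint subsets of $X$, and $F$ stands for $I\cup A$.

Fix $I$ and $A$. The event $\{F\cap W_1=\emptyset\}$ has probability $(1-p)^{|F|}$ and is independent of $\omega^{I,A}$. Moreover, $\omega^{I,A}$ is distributed as $\omega$ conditioned on $\{I\sub W_1,\ A\sub V\}$, an event of probability at least $p^{|F|}\eps^{|A|}$. So the expectation in~\eqref{union} is at most
\[
\rho(p)^{|F|}\eps^{-|A|}\,\E\Big[\mathbf 1_{\{I\sub W_1,\ A\sub V,\ F\sub C(\omega)\}}z^{\psi_1(\omega)}\Big].
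\]
On the event appearing here, $A=F\cap V$. Thus $F$ and $\omega$ determine $(I,A)$, and $|A|\le|C\cap V|$. Also $e^\gamma\rho(p)\le\rho(q)$, because $p\ge e^\gamma q$. Hence~\eqref{union} is at most
\[
\E\Big[z^{\psi_1}\eps^{-|C\cap V|}\sum_{F\sub C}\nu(F)\rho(q)^{|F|}\Big],
\]
and~\eqref{moment} follows from~\eqref{expand} and~\eqref{Cbound}.

By Jensen's inequality, \eqref{moment} implies $\gamma\,\E|F|\le b+\log(6/\eps)\,\E\,\psi_1(\omega')$. The claim gives $\E|F|\ge D(p^+)$ and $\E\,\psi_1(\omega')\le6(D(p)-D(p^+))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{plant}]
In this proof, $W_t$ and $V$ always refer to the original $\omega$. Among the edges $M\sub W_1\cup V\cup S$, let $M_0$ minimize
\[
w(M)=2|M\sm(W_1\cup V)|+|M\cap V|.
\]
Put $F=M_0\sm(W_1\cup V)$ and $k=|M_0\cap V|$. Then $F\sub S\sm W_1$ and $|F|\ge h^+$. An edge $M$ attaining the minimum that defines $h$ has $w(M)\le2h$. So $2|F|+k\le2h$, and consequently
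\begin{equation}\label{kbound}
k\le k+|F|-h^+\le2h-|F|-h^+\le2(h-h^+).
\end{equation}

For $A\sub F$, write $\omega_A=\omega^{F\sm A,A}$. The edge $M_0$ shows that
\begin{equation}\label{upper}
\psi_t(\omega_A)\le k+|A|\qquad(0\le t\le1).
\end{equation}
In the other direction, an edge $M$ attaining $\psi_t(\omega_A)$ lies in $W_0\cup V\cup F$, and so
\begin{equation}\label{lower}
h^+\le|M\cap F|\le|F|-|A|+\psi_t(\omega_A).
\end{equation}
Now choose $A\sub F$ to minimize
\[
\int_0^1\psi_t(\omega_A)\,dt-\frac{|A|}2,
\]
and set $I=F\sm A$ and $\omega'=\omega_A$.

Comparing $A$ with $\emptyset$ and using~\eqref{upper}, we get $\int_0^1\psi_t(\omega')\,dt\le k+|A|/2$. Integrating~\eqref{lower} then gives $|A|/2\le k+|F|-h^+$. By~\eqref{kbound} and~\eqref{upper},
\[
\psi_1(\omega')\le k+|A|\le6(h-h^+).
\]

Next we show that $I\sub P(\omega')$. Let $x\in I$, and consider the effect of moving $x$ to $A$. At any time $t$ this increases $\psi_t$ by at most $1$, since the same edges remain available. If $x$ is not pivotal at time $t$ in $\omega'$, then some optimal edge avoids $x$, and $\psi_t$ does not increase. But by the choice of $A$, the move increases $\int_0^1\psi_t\,dt$ by at least $1/2$. So $x\in P(\omega')$.

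Since $A$ is in the reserve of $\omega'$, it remains only to show that $M=M(\omega')$ contains $F$. We have $M\sub W_1\cup V\cup F$, and~\eqref{upper} gives $|M\cap V|+|M\cap A|\le k+|A|$. Hence $|M\cap V|\le k+|F\sm M|$, and
\[
w(M)=2|M\cap F|+|M\cap V|\le2|F|+k-|F\sm M|=w(M_0)-|F\sm M|.
\]
The minimality of $w(M_0)$ forces $F\sub M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
Let $p_j=e^{\gamma+5\eps j}q$ for $j\ge0$. Lemma~\ref{round} can be rearranged as
\[
D(p_{j+1})-b/\gamma\le(1+\gamma/\lambda)^{-1}\big(D(p_j)-b/\gamma\big).
\]
Take $j=\lfloor\gamma/(5\eps)\rfloor$, so that $p_j\le p$. Since $\gamma\le10<\lambda$, and $\log(1+x)\ge x/2$ on $[0,1]$,
\[
D(p)\le\frac b\gamma+\ell(1+\gamma/\lambda)^{-j}\le\frac b\gamma+2\ell\exp\left(-\frac{\gamma^2}{10\,\eps\lambda}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $K=100e^{20}$, and may assume $100q<1$. Let $\eps_0=1/(\log\ell\log\log\ell)\le1$. For $T$ contained in an edge, let $T'$ be a $(1/100)$-random subset of $T$. Since $\rho(100q)\le\rho(q)/100$, it follows from~\eqref{expand} that
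\[
Z_{100q}(T)\le\E\,Z_q(T')\le2\Big(1+\frac{e^{\eps_0}-1}{100}\Big)^{|T|}\le2e^{\eps|T|},
\]
where $\eps=\eps_0/50$. As $\log\log\ell\ge1$, we have
\[
\eps\log(6/\eps)\le\frac{\log300+2}{50\log\ell}\le\frac1{6\log\ell}.
\]
Apply Theorem~\ref{quant} with $100q$ in place of $q$, $b=\log2$ and $\gamma=10$. The probability that $X_{Kq}$ contains no edge is at most $(\log2)/10+2\ell^{-9}<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $R=\Delta\log n$. If $R^{65}\ge n$, then $p\ge1$ and there is nothing to prove. Otherwise, by Proposition~\ref{general}, we may apply Theorem~\ref{quant} with $r=q(H)R^{64\alpha}$ in place of $q$, and with $b=0$, $\eps=R^{-4}$, $\gamma=\alpha$ and $\ell=n^2$. For large $n$ we have $e^{2\gamma}r\le p$. Since $\gamma\ge1/(2\Delta)$, the probability of failure is at most
\[
2n^2\exp\left(-\frac{R^2\log^2n}{240\log(6R^4)}\right)=o(1).\qedhere
\]
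\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Passing to subsequences, we may assume that either (a) holds, or (b) holds and $d\le(\log\log n)^2$. Write $q=q(H)=n^{-\alpha}$.

Suppose $p\ge(1+\delta)q$. In the first case $\alpha\le2/d$ by~\eqref{qlower}, so $(d\log n)^{65\alpha}\to1$ and Theorem~\ref{graphs} applies. In the second case, fix $0<\gamma<1$ with $e^{4\gamma}\le1+\delta$. By Proposition~\ref{boundary}, Theorem~\ref{quant} applies with $e^{2\gamma}q$ in place of $q$, $b=0$ and $\eps=\log^{-3}n$, and its bound tends to $0$.

Now suppose $p\le(1-\delta)q$, and choose a nonempty $I\sub H$ with $\nu(I)=q^{|I|}$. A graph containing a copy of $H$ contains at least a $\nu(I)$ fraction of the copies of $I$ in $K_n$. The expected fraction contained in $G_{n,p}$ is $p^{|I|}$, so Markov's inequality gives
\[
\pr(G_{n,p}\text{ contains a copy of }H)\le(1-\delta)^{|I|}.
\]
It remains to check that $|I|\to\infty$. In the first case $n^{-2|I|/d}\le\nu(I)\le d/(n-1)$, so $|I|\ge d/5$ for large $n$. In the second case, suppose that $|I|$ is bounded along a subsequence. Then each component $J$ of $I$ has $s(J)\ge d+1$, so the right side of~\eqref{deficit} tends to $0$. This is impossible, since the left side equals $1$.
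\end{proof}

\end{document}
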